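\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),ref=(\roman*)}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\FF}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}

\title[Mahler and Koksma Exponents in Characteristic Two]{On Prescribing Mahler and Koksma Exponents in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Main Problem on approximation by algebraic numbers asks whether the exponents of Mahler and Koksma can be prescribed in all degrees at once, subject only to monotonicity and $n\le w_n^*\le w_n\le w_n^*+n-1$. We show that the answer is negative for Laurent series over every finite field of characteristic two, although in each even degree every difference $w_n-w_n^*$ in $[0,n-1)$ occurs. The obstruction is an inequality between exponents of different degrees. The examples come from Frobenius twists of a pencil of polynomials and from a quartic satisfying a Riccati equation.
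\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A=\FF_q[T]$, $K=\FF_q(T)$ and $K_\infty=\FF_q((1/T))$, with $|T|=q$. The \emph{height} $H(P)$ of $P\in A[X]$ is the largest absolute value of a coefficient, and the height $H(\alpha)$ of an algebraic element is that of its minimal polynomial over $A$. For $\xi\in K_\infty$ and $n\geq1$, the exponents $w_n(\xi)$ and $w_n^*(\xi)$ are the suprema of the real numbers $w$ for which the respective inequalities
\[
0<|P(\xi)|\le H(P)^{-w}\qquad\text{and}\qquad 0<|\xi-\alpha|\le H(\alpha)^{-w-1}
\]
have infinitely many solutions $P\in A[X]$ and $\alpha\in\overline K$ of degree at most $n$. Their real prototypes were introduced by Mahler \cite{Mah32} and Koksma \cite{Kok39} in order to classify transcendental numbers. In both settings one has $0\le w_n-w_n^*\le n-1$; see \cite[Chapter 3]{Bug04} and \cite{BB20}.

Call a pair of non-decreasing sequences $(w_n)_{n\ge1}$, $(w_n^*)_{n\ge1}$ in $[1,\infty]$ \emph{admissible} if
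\[
n\le w_n^*\le w_n\le w_n^*+n-1\qquad\text{for all } n\ge1.
\]
The following question, posed for real $\xi$, is called the Main Problem in Bugeaud's monograph \cite{Bug04}; see also \cite[Problem 9.3]{Bug15}.

\begin{problem}\label{prob:main}
Given an admissible pair, is there a $\xi$ with $w_n(\xi)=w_n$ and $w_n^*(\xi)=w_n^*$ for all $n\geq 1$?
\end{problem}

Even in a single degree it is hard to make the two exponents very different. For real numbers, Baker \cite{Bak76} obtained all differences in $[0,1-1/n]$, and Bugeaud and Dujella \cite{BD11} obtained an interval of length slightly more than $n/2$ for $n\ge4$. For Laurent series, Ooto proved the following result and asked for the full set of values of $w_n-w_n^*$.

\begin{theorem}[{\cite[Section 2]{Oot16}}]\label{thm:ooto}
For every $q$, every $n\ge2$ and every $\delta\in[0,1]$, there is $\xi\in K_\infty$ with $w_n(\xi)-w_n^*(\xi)=\delta$.
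\end{theorem}

We settle Problem \ref{prob:main} for $K_\infty$ in characteristic two.

\begin{maintheorem*}(Theorems \ref{thm:ineq}, \ref{thm:even} and \ref{thm:bad})
Let $q$ be even.
\begin{enumerate}
\item\label{main1} If $n\ge3$ and $\xi\in K_\infty$ is not algebraic of degree at most $n$, then
\[
w_n(\xi)\le w_n^*(\xi)+w_{\lfloor (n-1)/2\rfloor}(\xi)+1.
\]
Consequently Problem \ref{prob:main} has a negative answer over $K_\infty$.
\item\label{main2} If $n\ge4$ is even and $1-1/n<\delta<n-1$, then for every sufficiently large real $w$ there is $\xi\in K_\infty$ with $w_n^*(\xi)=w$ and $w_n(\xi)=w+\delta$.
\item\label{main3} If $n=4$ and $3/2<\delta<2$, then such a $\xi$ can be found with $w_1(\xi)=1$.
\end{enumerate}
\end{maintheorem*}

Part \ref{main2} and Theorem \ref{thm:ooto} answer Ooto's question for even $q$ and even $n$, apart from the single value $n-1$. They also show that the failure in \ref{main1} is not caused by any slack in the bound $n-1$. It is an interaction between different degrees, which first appears for quartics. There the Main Theorem gives
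\[
\sup_{\xi}\bigl(w_4(\xi)-w_4^*(\xi)\bigr)=3,\qquad
\sup_{\xi\,:\,w_1(\xi)=1}\bigl(w_4(\xi)-w_4^*(\xi)\bigr)=2,
\]
where $\xi$ runs over the series with $4\le w_4(\xi)<\infty$. Our argument is special to characteristic two. It does not decide Problem \ref{prob:main} for real numbers or for odd $q$.

\subsection{Organization of the article and outline of the proof}

The difference $w_n-w_n^*$ measures how small $P'(\xi)$ can be when $P(\xi)$ is very small. Section \ref{sec:prelims} makes this precise for series with a sufficiently dense sequence of good algebraic approximations. Reading off exponents from such a sequence by Liouville's inequality is a known method; compare \cite{Amo91,Oot16}.

Section \ref{sec:ineq} proves \ref{main1}. In characteristic two, $P'$ is a polynomial in $X^2$, so its value at $\xi$ is the value at $\xi^2$ of a polynomial of half the degree. We combine this remark with the invariance of Mahler's exponents under Frobenius, which is due to Bell and Bugeaud \cite{BB20}.

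Section \ref{sec:even} proves \ref{main2}. We take a pencil of polynomials that acquires a double root at one parameter value, and specialize it so that the nearby roots lie in $K_\infty$. We then raise a root to a large power of two and rescale it to remove most of its height. This use of Frobenius goes back to Mahler \cite{Mah49}.

Section \ref{sec:bad} proves \ref{main3}. It uses two older devices: differential equations that force bounded partial quotients \cite{Osg75,BS77}, and transformations built from the convergents of one root that bring the other roots together \cite{Eve04,Sch06}. Section \ref{sec:questions} records what remains open.

\section{Notation and Basic Estimates}\label{sec:prelims}

From now on $q$ is even. We view $\overline K$ inside an algebraic closure of $K_\infty$, and take logarithms to base $q$. A \emph{minimal polynomial} is a nonconstant irreducible element of $A[X]$, considered up to a factor in $\FF_q^\times$. By Gauss's lemma the height is multiplicative, and
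\begin{equation}\label{eq:gauss}
H\Bigl(a\prod_i(X-\alpha_i)\Bigr)=|a|\prod_i\max(1,|\alpha_i|).
\end{equation}
For $|x|,|y|\le1$, Taylor expansion gives
\begin{equation}\label{eq:taylor}
|P(x)-P(y)|\le H(P)|x-y|,\qquad |P(x)-P(y)-P'(y)(x-y)|\le H(P)|x-y|^2.
\end{equation}
We also need three standard facts.

\begin{lemma}\label{lem:basic}
Let $\xi\in K_\infty$ and $n\ge1$.
\begin{enumerate}
\item\label{basic1} Let $v\ge0$ and $c>0$. If $|P(\xi)|\ge cH(P)^{-v}$ for every minimal polynomial $P$ of degree at most $n$ with $P(\xi)\ne0$, then $w_n(\xi)\le v$.
\item\label{basic2} Every nonconstant $P\in A[X]$ has a root $\alpha$ with $|P(\xi)|\ge|P'(\xi)|\,|\xi-\alpha|$.
\item\label{basic3} If $P\in A[X]$ and $\alpha\in\overline K$ have degree at most $n$ and $P(\alpha)\ne0$, then $|P(\alpha)|\ge H(P)^{1-n}H(\alpha)^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{basic1}, write a polynomial as an element of $A$ times at most $n$ minimal polynomials, and use the multiplicativity of the height. For \ref{basic2}, we may assume $P(\xi)\ne0$ and apply the ultrametric inequality to $P'(\xi)/P(\xi)=\sum_i(\xi-\alpha_i)^{-1}$. For \ref{basic3}, the resultant of $P$ and the minimal polynomial of $\alpha$ is a nonzero element of $A$. By \eqref{eq:gauss} its absolute value is at most $|P(\alpha)|H(P)^{n-1}H(\alpha)^n$.
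\end{proof}

Both of our constructions end with an application of the next lemma.

\begin{lemma}\label{lem:chain}
Let $n\ge2$, $0\le\delta\le n-1$, $C\ge1$ and $w\ge4Cn^2$. Let $\xi,\alpha_1,\alpha_2,\ldots\in K_\infty$ have absolute value at most $1$. Suppose that $\alpha_j$ is algebraic of degree at most $n$, with minimal polynomial $P_j$, and that $h_j=\log H(P_j)$ tends to infinity. Assume that, as $j\to\infty$,
\begin{align*}
\log|\xi-\alpha_j|&=-(w+1+o(1))h_j,\\
\log|P_j'(\alpha_j)|&=(1-\delta+o(1))h_j,\\
h_{j+1}&\le (C(w+1)+o(1))h_j.
\end{align*}
Then $w_n^*(\xi)=w$ and $w_n(\xi)=w+\delta$.
\end{lemma}

\begin{proof}
Since $\delta<w+1$, the linear term dominates in the expansion \eqref{eq:taylor} of $P_j(\xi)$ about $\alpha_j$. Hence
\begin{equation}\label{eq:value}
\log|P_j(\xi)|=-(w+\delta+o(1))h_j.
\end{equation}
Thus $w_n^*(\xi)\ge w$ and $w_n(\xi)\ge w+\delta$. If $\alpha\ne\alpha_j$ is a root of $P_j$ with $|\alpha|\le1$, then \eqref{eq:taylor} gives $|\alpha-\alpha_j|\ge|P_j'(\alpha_j)|/H(P_j)$. For large $j$ this exceeds $|\xi-\alpha_j|$, so $\alpha_j$ is the root of $P_j$ nearest to $\xi$.

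Now let $P$ be a minimal polynomial of degree at most $n$ that is different from all the $P_j$, and put $x=\log H(P)$. Let $j$ be the least index with $(w-n)h_j\ge nx$. This index tends to infinity with $x$. For large $x$, estimate \eqref{eq:taylor} and Lemma \ref{lem:basic}\ref{basic3} give
\[
\log|P(\xi)-P(\alpha_j)|\le x-(w+1+o(1))h_j<-(n-1)x-nh_j\le\log|P(\alpha_j)|,
\]
so $|P(\xi)|=|P(\alpha_j)|$. The minimality of $j$ and the inequality $w+1\le2(w-n)$ give $h_j\le(2Cn+o(1))x$. Therefore
\begin{equation}\label{eq:others}
|P(\xi)|\ge H(P)^{-3Cn^2}\ge H(P)^{-w}
\end{equation}
once $H(P)$ is large. By \eqref{eq:value}, \eqref{eq:others} and Lemma \ref{lem:basic}\ref{basic1}, we have $w_n(\xi)\le w+\delta$. Finally, \eqref{eq:taylor} and \eqref{eq:others} show that every root $\alpha$ of such a $P$ satisfies $|\xi-\alpha|\ge H(P)^{-w-1}$. Hence $w_n^*(\xi)\le w$.
\end{proof}

A series as in Lemma \ref{lem:chain} is not algebraic of degree at most $n$, since Lemma \ref{lem:basic}\ref{basic3} would then give $w_n(\xi)\le n-1$.

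\section{An inequality between different degrees}\label{sec:ineq}

It is convenient to put $w_0(\xi)=0$. The following lemma is the part of the identity $w_m(\xi^2)=w_m(\xi)$ of \cite{BB20} that we need. We include its short proof.

\begin{lemma}\label{lem:square}
Let $m\ge0$, let $\xi\in K_\infty$ not be algebraic of degree at most $m$, and let $v>w_m(\xi)$. There is $c>0$ such that
\[
|R(\xi)|\ge cH(R)^{-v}
\]
for every nonzero $R\in A[X^2]$ of degree at most $2m$ in $X$.
\end{lemma}

\begin{proof}
There is $c_0>0$ with $|E(\xi)|\ge c_0H(E)^{-v}$ for all nonzero $E\in A[X]$ of degree at most $m$. Nonzero squares in $K_\infty$ have even valuation, so
\begin{equation}\label{eq:orth}
|x^2+Ty^2|=\max(|x|^2,q|y|^2)\qquad(x,y\in K_\infty).
\end{equation}
As $\FF_q$ is perfect, each coefficient of $R$ has the form $x^2+Ty^2$ with $x,y\in A$. Hence $R=E_0^2+TE_1^2$, where $E_0,E_1\in A[X]$ have degree at most $m$. Choose $i$ with $E_i\ne0$. Applying \eqref{eq:orth} to the coefficients gives $H(E_i)^2\le H(R)$. Applying it to the values at $\xi$ gives
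\[
|R(\xi)|\ge|E_i(\xi)|^2\ge c_0^2H(E_i)^{-2v}\ge c_0^2H(R)^{-v}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ineq}
Let $n\ge1$ and $m=\lfloor(n-1)/2\rfloor$. If $\xi\in K_\infty$ is not algebraic of degree at most $n$, then
\[
w_n(\xi)\le w_n^*(\xi)+w_m(\xi)+1.
\]
\end{theorem}

\begin{proof}
We use induction on $n$, and may assume that the right side is finite. Fix $u>w_n^*(\xi)$ and $v>w_m(\xi)$. By Lemma \ref{lem:basic}\ref{basic1}, it suffices to prove
\begin{equation}\label{eq:goal}
|P(\xi)|\gg H(P)^{-u-v-1}
\end{equation}
for all minimal polynomials $P$ of degree at most $n$, with an implied constant independent of $P$.

Suppose first that $P'\ne0$. In characteristic two, $P'$ lies in $A[X^2]$ and has degree at most $2m$. Also $H(P')\le H(P)$. Lemma \ref{lem:square} therefore gives $|P'(\xi)|\gg H(P)^{-v}$. By the choice of $u$, every root $\alpha$ of $P$ satisfies $|\xi-\alpha|\gg H(P)^{-u-1}$. Now \eqref{eq:goal} follows from Lemma \ref{lem:basic}\ref{basic2}. This covers all $P$ when $n=1$.

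Suppose next that $P'=0$. Then $P$ itself lies in $A[X^2]$ and has degree at most $2\lfloor n/2\rfloor$. The induction hypothesis and the monotonicity of the exponents give $w_{\lfloor n/2\rfloor}(\xi)<u+v+1$. So \eqref{eq:goal} follows from Lemma \ref{lem:square}.
\end{proof}

\begin{corollary}\label{cor:negative}
Let $n\ge4$, let $w\ge n$ be real, and let $\lfloor(n+1)/2\rfloor<\delta\le n-1$. Define
\[
(w_j^*,w_j)=\begin{cases}(j,\,j)&\text{if }j<n,\\ (\max(j,w),\,\max(j,w+\delta))&\text{if }j\ge n.\end{cases}
\]
This pair of sequences is admissible, and no $\xi\in K_\infty$ realizes it.
\end{corollary}

\begin{proof}
Admissibility is immediate. A series realizing the pair has $w_n(\xi)\ge n$, so it is not algebraic of degree at most $n$. Theorem \ref{thm:ineq} then gives $\delta\le\lfloor(n-1)/2\rfloor+1$, a contradiction.
\end{proof}

The range of $\delta$ in Corollary \ref{cor:negative} is nonempty for every $n\ge4$. This completes the proof of part \ref{main1} of the Main Theorem.

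\section{Large differences in even degree}\label{sec:even}

Throughout this section $n=2k+2\ge4$ and $\pi=T+1$. Put $(\lambda,\mu)=(1,T)$ if $k$ is even, and $(\lambda,\mu)=(T,1)$ if $k$ is odd.

\subsection{The pencil}

Consider the polynomial
\[
G(Y)=\lambda(Y^n+1)+\mu(Y^{n-1}+Y).
\]
From $(1+z)^{2l}=(1+z^2)^l$ and the choice of $\lambda,\mu$, we get
\begin{equation}\label{eq:G}
G(1+z)\equiv\lambda(k+1)z^2+\mu k(z^2+z^3)=z^2+kz^3\pmod{z^4}.
\end{equation}
Also $\mu(1+z)+\lambda=\pi+\mu z$, and $\mu+k\pi=T$ for both parities of $k$. The substitution $Y=1+1/Z$ therefore gives
\begin{equation}\label{eq:psi}
\frac{\mu Y+\lambda}{G(Y)}=\pi Z^2+TZ+c+\varepsilon(Z),
\end{equation}
where $c\in\FF_2[T]$ and $\varepsilon\in K(Z)$ vanishes at $Z=\infty$.

The map $\tau\mapsto\pi\tau^2+T\tau+c$ permutes $A/\pi^2A$. Indeed, it is a translation modulo $\pi$, and adding $\pi a$ to $\tau$ changes its value by $T\pi a$ modulo $\pi^2$. So for each large integer $i$ we can choose $\tau\in A$ of degree $i$ such that
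\[
s=\pi\tau^2+T\tau+c\qquad\text{satisfies}\qquad\ord_\pi s=1,\quad\deg s=2i+1.
\]
Put $u=1+1/s$ and
\[
F(Y)=G(Y)+\frac{\mu Y+\lambda}{s}=Y^{n-1}(\lambda Y+\mu)+u(\mu Y+\lambda).
\]

\begin{lemma}\label{lem:root}
For all large $i$, the polynomial $F$ has a root $\eta\in K_\infty$ with $|\eta|=1$ and $|F'(\eta)|=q^{-2i}$.
\end{lemma}

\begin{proof}
Let $D=\{x\in K_\infty:|x|\le1/q\}$. The supremum and the Lipschitz constant of $x\mapsto\varepsilon(\tau+x)$ on $D$ tend to zero as $i\to\infty$. For large $i$ the map
\[
x\longmapsto\frac{\pi x^2+\varepsilon(\tau+x)}{T}
\]
is thus a contraction of $D$. If $x$ is its fixed point, the right side of \eqref{eq:psi} takes the value $s$ at $Z=\tau+x$. Hence $\eta=1+z$, with $z=1/(\tau+x)$, is a root of $F$.

We have $|z|=q^{-i}$ and $|1/s|=q^{-2i-1}$. Since $n$ is even,
\[
F'(\eta)=\mu(\eta^{n-2}+u)=\mu\bigl(kz^2+1/s+y\bigr)\qquad\text{with }|y|\le q^{-4i}.
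\]
For odd $k$ the dominant term is $z^2$, and for even $k$ it is $T/s$. Both have absolute value $q^{-2i}$.
\end{proof}

\begin{lemma}\label{lem:irred}
For all large $i$, the polynomial $F$ is irreducible over $K$.
\end{lemma}

\begin{proof}
The $\pi$-adic Newton polygon of
\[
sF=s\lambda Y^n+s\mu Y^{n-1}+(s+1)(\mu Y+\lambda)
\]
has an edge from $(1,0)$ to $(n,1)$. So $F$ has an irreducible factor of degree at least $n-1$, and it remains to exclude a root in $K$.

Suppose that $a/b$ is a root, with $a,b\in A$ coprime. Writing $\widetilde G$ for the homogenization of $G$, we obtain
\begin{equation}\label{eq:rational}
s\,\widetilde G(a,b)=(\mu a+\lambda b)b^{n-1}.
\end{equation}
The two binary forms in this equation are coprime over $K$, because $\widetilde G(1,0)=\lambda$ and $\widetilde G(\lambda,\mu)=\lambda^{n-1}\pi^2$ are nonzero. The greatest common divisor of their values at $(a,b)$ therefore divides their resultant, which is a fixed nonzero element of $A$. By \eqref{eq:rational}, $\widetilde G(a,b)$ is nonzero and has bounded degree.

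Put $d=a+b$. By \eqref{eq:G} there are fixed $g_1,\dots,g_{n-2}\in A$ with
\[
\widetilde G(a,b)=d^2\bigl(b^{n-2}+g_1db^{n-3}+\dots+g_{n-2}d^{n-2}\bigr).
\]
Both factors have bounded degree. This bounds first $\deg d$ and then $\deg b$. Only finitely many pairs $(a,b)$ remain, and hence only finitely many $s$.
\end{proof}

\subsection{Frobenius twists}

Since $n-1$ is odd, there are arbitrarily large powers $Q$ of $2$ with $Q\equiv1\pmod{n-1}$. Fix such a $Q>1$ and put $r=(Q-1)/(n-1)$. In the rest of this section, implied constants depend only on $q$, $n$ and $Q$.

\begin{lemma}\label{lem:twist}
For all large $i$ there are $\theta_i\in K_\infty$ with $|\theta_i|=1$ and $F_i\in A[X]$ of degree $n$, irreducible over $K$, such that $F_i(\theta_i)=0$ and the following hold.
\begin{enumerate}
\item Every nonzero coefficient of $F_i$ has degree $2(r+1)i+O(1)$.
\item $\log|F_i'(\theta_i)|=2(r+1-Q)i+O(1)$.
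\item The content of $F_i$ divides $T^Q$, and $\ord_\pi F_i(0)=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta_i=\eta^Q/u^r$. By Lemmas \ref{lem:root} and \ref{lem:irred}, $\eta$ is separable of degree $n$ over $K$. Hence $K(\theta_i)=K(\eta^Q)=K(\eta)$, and $\theta_i$ also has degree $n$. Let $F^{(Q)}$ be obtained by raising the coefficients of $F$ to the power $Q$. Then $\theta_i$ is a root of
\begin{align*}
F_i(X)&=s^{r+1}u^{1-Q}F^{(Q)}(u^rX)\\
&=\lambda^Qs(s+1)^rX^n+\mu^Qs^{r+1}X^{n-1}+\mu^Q(s+1)^{r+1}X+\lambda^Qs^r(s+1),
\end{align*}
where we used $r(n-1)=Q-1$. Assertion (i) can be read off from this formula. So can (iii), since the two middle coefficients have greatest common divisor $\mu^Q$ and $\ord_\pi s=1$. Finally $|u|=1$, so $|F_i'(\theta_i)|=|s|^{r+1}|F'(\eta)|^Q$. This gives (ii).
\end{proof}

\subsection{Construction of the series}

\begin{theorem}\label{thm:even}
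Let $n\ge4$ be even and let $1-1/n<\delta<n-1$. For every sufficiently large real $w$, there is $\xi\in K_\infty$ with $w_n^*(\xi)=w$ and $w_n(\xi)=w+\delta$.
\end{theorem}

\begin{proof}
The ratio $Q/(r+1)=(n-1)Q/(Q+n-2)$ tends to $n-1$. Choose $Q$ so that it exceeds $\delta$. There is then $\rho>0$ with
\begin{equation}\label{eq:delta}
\delta=\frac{n-1+2Q\rho}{C},\qquad\text{where }C=n+2(r+1)\rho.
\end{equation}
Let $w\ge4Cn^2$.

Start with $\alpha_1=\theta_i$ for a large $i$. Suppose that $\alpha_j\in K_\infty$ has been defined and is algebraic, with $|\alpha_j|=1$. Put
\[
h_j=\log H(\alpha_j),\qquad M_j=\lceil(w+1)h_j\rceil,\qquad i_j=\lceil\rho M_j\rceil.
\]
Let $B_j$ be the polynomial part of $\pi^{M_j-r-1}\alpha_j$, and let $R_j=\pi^{r+1}(B_j+1)$. Then $|R_j-\pi^{M_j}\alpha_j|=q^{r+1}$. Define
\[
\alpha_{j+1}=\frac{\theta_{i_j}+R_j}{\pi^{M_j}},\qquad\text{so that}\qquad|\alpha_{j+1}-\alpha_j|=q^{r+1-M_j}.
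\]

The element $\alpha_{j+1}$ is a root of $F_{i_j}(\pi^{M_j}X+R_j)$, which is irreducible over $K$. We claim that the content of this polynomial has bounded degree. At primes other than $\pi$ the substitution is invertible, so it does not change the content. At $\pi$, the constant term $F_{i_j}(R_j)$ is congruent to $F_{i_j}(0)$ modulo $\pi^{r+1}$, and so has order $r$. The claim follows from Lemma \ref{lem:twist}(iii).

The roots of $F_{i_j}$ are bounded, by Lemma \ref{lem:twist}(i) and \eqref{eq:gauss}. Hence so are the conjugates of $\alpha_{j+1}$. Its minimal polynomial $P_{j+1}$ therefore satisfies
\begin{align*}
h_{j+1}&=nM_j+2(r+1)i_j+O(1)=CM_j+O(1),\\
h_{j+1}-\log|P_{j+1}'(\alpha_{j+1})|&=(n-1)M_j+2Qi_j+O(1)=\delta CM_j+O(1),
\end{align*}
where the last equality is \eqref{eq:delta}.

If $h_1$ is large enough, these formulas show inductively that the $M_j$ increase strictly, that Lemma \ref{lem:twist} applies to each $i_j$, and that $|\alpha_{j+1}|=1$. So the $\alpha_j$ converge to some $\xi\in K_\infty$, and
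\[
\log|\xi-\alpha_j|=r+1-M_j=-(w+1)h_j+O(1).
\]
All the hypotheses of Lemma \ref{lem:chain} hold, and the theorem follows.
\end{proof}

\section{Badly approximable series in degree four}\label{sec:bad}

For $n=4$ and $w_1(\xi)=1$, Theorem \ref{thm:ineq} bounds the difference of the exponents by $2$. We now show that this constant cannot be lowered. Recall that an irrational $\sigma\in K_\infty$ is \emph{badly approximable} if $|\sigma-a/b|\gg|b|^{-2}$ for all $a,b\in A$ with $b\ne0$. This is equivalent to the boundedness of the degrees of its partial quotients. It is preserved by $\mathrm{GL}_2(A)$ and implies $w_1(\sigma)=1$.

Choose $\gamma\in\FF_q$ such that $X^2+X+\gamma$ has no root in $\FF_q$, and put $\Delta=T^2+T$.

\begin{lemma}\label{lem:quartic}
The polynomial $f=X^4+\Delta(X^2+X)+\gamma T$ is irreducible and separable over $K$. It has roots $\sigma_1,\sigma_2\in K_\infty$ with $|\sigma_1|<1$ and $|\sigma_2+1|<1$, and both are badly approximable.
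\end{lemma}

\begin{proof}
The polynomial is Eisenstein at $T$, and $f'=\Delta\neq0$. Modulo $1/T$, the polynomial $f/\Delta$ reduces to $X^2+X$. Hensel's lemma gives the two roots.

Let $\partial=d/dT$ act on $K_\infty$, and put
\[
\Lambda(x)=\Delta\,\partial x+x^2+x+\gamma.
\]
Let $\sigma$ be either root. Applying $\partial$ to $f(\sigma)=0$ gives $\Lambda(\sigma)=0$. On the other hand, $\Lambda$ has no zero in $K$. If $x\in K$ is regular at $T=0$, then $\Lambda(x)$ takes the nonzero value $x(0)^2+x(0)+\gamma$ there. If $x$ has a pole of order $e$ at $T=0$, then $x^2$ has a pole of order $2e$, while the other terms have poles of order at most $e$.

Now let $x=a/b$ with $y=x-\sigma$ of absolute value at most $1$. Since $b^2\Lambda(x)$ is a nonzero element of $A$ and $|\partial y|\le|y|/q$, we obtain
\[
|b|^{-2}\le|\Lambda(x)-\Lambda(\sigma)|=|\Delta\,\partial y+y^2+y|\le q|y|.\qedhere
\]
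\end{proof}

Let $\sigma_3,\sigma_4$ be the other roots of $f$. Put $\beta_l=\sigma_l/(\sigma_l+1)$, and let $g=g_0\prod_{l=1}^4(X-\beta_l)$ be the minimal polynomial of these elements. Since $|\beta_1|<1<|\beta_2|$, we have continued fraction expansions
\[
\beta_1=[0;a_1,a_2,\dots],\qquad\beta_2=[b_1;b_2,b_3,\dots]
\]
in which all the $a_i$ and $b_i$ are nonconstant. Fix an integer $D$ larger than all their degrees.

For a word $W=c_1\cdots c_l$ of nonconstant polynomials, put $d(W)=\sum_i\deg c_i$. This is the degree of the denominator of $[0;c_1,\dots,c_l]$. Write $U_k$ for the reversed word $a_k\cdots a_1$.

\begin{lemma}\label{lem:words}
Let $W$ be a word of nonconstant polynomials whose last letter is $T^D$, and put $M=d(W)$ and $L=d(U_k)$. For large $k$, the minimal polynomial $P$ of $\alpha=[0;W,U_k,\beta_2]$ has degree four and satisfies
\[
\log H(P)=4M+2L+O(1),\qquad\log|P'(\alpha)|=-2(M+L)+O(1).
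\]
The implied constants and the lower bound on $k$ do not depend on $W$.
\end{lemma}

\begin{proof}
Let $x_k/y_k$ be the convergents of $\beta_1$, so that $\deg y_k=L$. The symmetry of continuants gives
\[
[a_k;a_{k-1},\dots,a_1,X]=\frac{y_kX+x_k}{y_{k-1}X+x_{k-1}}.
\]
Let $u_1/v_1$ and $u_0/v_0$ be the last and the penultimate convergents of $[0;W]$. Then $|v_1|=q^M$, $|v_0|=q^{M-D}$, $|u_1|<|v_1|$ and $|u_0|<|v_0|$. We have $[0;W,U_k,X]=N(X)/J(X)$, where
\begin{align*}
N(X)&=u_1(y_kX+x_k)+u_0(y_{k-1}X+x_{k-1}),\\
J(X)&=v_1(y_kX+x_k)+v_0(y_{k-1}X+x_{k-1}).
\end{align*}
This transformation has determinant $1$. Substitutions in $\mathrm{GL}_2(A)$ preserve primitivity and irreducibility of binary forms, so
\begin{equation}\label{eq:minpoly}
P(X)=g_0\prod_{l=1}^4\bigl(J(\beta_l)X-N(\beta_l)\bigr).
\end{equation}

For $l\ne1$ and all large $k$, we have $|y_k\beta_l+x_k|=|y_k|\,|\beta_l-\beta_1|$. For $l=1$ we have $|y_k\beta_1+x_k|=1/|y_{k+1}|$. Since $|y_{k+1}|<q^D|y_k|$, the first summand of $J(\beta_l)$ is strictly larger than the second in both cases. It follows that $|N(\beta_l)|<|J(\beta_l)|$, and that
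\[
\log|J(\beta_1)|=M-L+O(1),\qquad\log|J(\beta_l)|=M+L+O(1)\quad(l\ne1).
\]
The formula for the height now follows from \eqref{eq:gauss} and \eqref{eq:minpoly}. For the derivative, use $J(\beta_l)N(\beta_2)-N(\beta_l)J(\beta_2)=\beta_2-\beta_l$ in \eqref{eq:minpoly} to get
\[
P'(\alpha)=\frac{g'(\beta_2)}{J(\beta_2)^2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:bad}
Let $3/2<\delta<2$. For every sufficiently large real $w$, there is a badly approximable $\xi\in K_\infty$ with $w_4^*(\xi)=w$ and $w_4(\xi)=w+\delta$.
\end{theorem}

\begin{proof}
Write $\delta=(3+2\rho)/(2+\rho)$ with $\rho>0$. Put $C=2+\rho$, and let $w\ge64C$.

Let $W_1$ be the one-letter word $T^D$. Given $W_j$, put $M_j=d(W_j)$. Let $k_j$ be least such that $L_j=d(U_{k_j})$ is at least $\rho M_j$. Let $V_j$ be the shortest prefix of $b_1b_2\cdots$ with
\[
2\,d(W_jU_{k_j}V_j)\ge(w+1)(4M_j+2L_j).
\]
Since all letters have degree at most $D$, both of these inequalities are equalities up to $O(1)$. Let $W_{j+1}$ be the word $W_jU_{k_j}V_j$ followed by the letter $T^D$.

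The words $W_j$ are prefixes of one infinite word $W_\infty$, and $\xi=[0;W_\infty]$ is badly approximable. Put $\alpha_j=[0;W_j,U_{k_j},\beta_2]$, with minimal polynomial $P_j$ and $h_j=\log H(P_j)$. Lemma \ref{lem:words} gives
\[
h_j=2CM_j+O(1),\qquad\log|P_j'(\alpha_j)|=-2(1+\rho)M_j+O(1)=(1-\delta)h_j+O(1).
\]
The expansions of $\xi$ and $\alpha_j$ both begin with $W_jU_{k_j}V_j$. Their next letters are distinct and have degree at most $D$. Hence
\[
\log|\xi-\alpha_j|=-2\,d(W_jU_{k_j}V_j)+O(1)=-(w+1)h_j+O(1).
\]
Finally $2M_{j+1}=(w+1)h_j+O(1)$, so $h_{j+1}=C(w+1)h_j+O(1)$. Lemma \ref{lem:chain} with $n=4$ completes the proof.
\end{proof}

\section{Questions}\label{sec:questions}

\subsection{A corrected problem}
For even $q$, is every admissible pair that also satisfies $w_n\le w_n^*+w_{\lfloor(n-1)/2\rfloor}+1$ realized by a Laurent series? Theorem \ref{thm:bad} shows that this inequality cannot be improved for $n=4$ and $w_1=1$. We do not know whether it is sharp for $n\ge5$.

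\subsection{Endpoints and odd degrees}
The lower bound on $w$ in Theorem \ref{thm:even} tends to infinity as $\delta\to n-1$, so the construction does not reach the endpoint. For odd $n\ge5$, one can apply Lemma \ref{lem:chain} in degree $n$ to the approximations of degree $n-1$ from Section \ref{sec:even}. With Theorem \ref{thm:ooto}, this gives every difference in $[0,n-2)$. Which values in $[n-2,n-1]$ occur?

\subsection{Other fields}
In odd characteristic, and over the integers, the derivative of a polynomial no longer comes from polynomials of half the degree. Do the exponents of lower degree still constrain $w_n-w_n^*$ in those settings?

\begin{thebibliography}{Amo91}

\bibitem[Amo91]{Amo91} M.~Amou, \emph{Approximation to certain transcendental decimal fractions by algebraic numbers}, J. Number Theory \textbf{37} (1991), 231--241.

\bibitem[Bak76]{Bak76} R.~C. Baker, \emph{On approximation with algebraic numbers of bounded degree}, Mathematika \textbf{23} (1976), 18--31.

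\bibitem[BS77]{BS77} L.~E. Baum and M.~M. Sweet, \emph{Badly approximable power series in characteristic $2$}, Ann. of Math. (2) \textbf{105} (1977), 573--580.

\bibitem[BB20]{BB20} J.~Bell and Y.~Bugeaud, \emph{Mahler's and Koksma's classifications in fields of power series}, arXiv:2007.10713.

\bibitem[Bug04]{Bug04} Y.~Bugeaud, \emph{Approximation by Algebraic Numbers}, Cambridge Tracts in Mathematics \textbf{160}, Cambridge University Press, 2004.

\bibitem[Bug15]{Bug15} Y.~Bugeaud, \emph{Exponents of Diophantine approximation}, arXiv:1502.03052.

\bibitem[BD11]{BD11} Y.~Bugeaud and A.~Dujella, \emph{Root separation for irreducible integer polynomials}, Bull. Lond. Math. Soc. \textbf{43} (2011), 1239--1244.

\bibitem[Eve04]{Eve04} J.-H. Evertse, \emph{Distances between the conjugates of an algebraic number}, Publ. Math. Debrecen \textbf{65} (2004), 323--340.

\bibitem[Kok39]{Kok39} J.~F. Koksma, \emph{\"Uber die Mahlersche Klasseneinteilung der transzendenten Zahlen und die Approximation komplexer Zahlen durch algebraische Zahlen}, Monatsh. Math. Phys. \textbf{48} (1939), 176--189.

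\bibitem[Mah32]{Mah32} K.~Mahler, \emph{Zur Approximation der Exponentialfunktion und des Logarithmus. I, II}, J. Reine Angew. Math. \textbf{166} (1932), 118--150.

\bibitem[Mah49]{Mah49} K.~Mahler, \emph{On a theorem of Liouville in fields of positive characteristic}, Canad. J. Math. \textbf{1} (1949), 397--400.

\bibitem[Oot16]{Oot16} T.~Ooto, \emph{On Diophantine exponents for Laurent series over a finite field}, arXiv:1611.05719.

\bibitem[Osg75]{Osg75} C.~F. Osgood, \emph{Effective bounds on the ``Diophantine approximation'' of algebraic functions over fields of arbitrary characteristic and applications to differential equations}, Indag. Math. \textbf{37} (1975), 105--119.

\bibitem[Sch06]{Sch06} A.~Sch\"onhage, \emph{Polynomial root separation examples}, J. Symbolic Comput. \textbf{41} (2006), 1080--1090.

\end{thebibliography}

\end{document}
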